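# Exact Griffiths–McCoy singularities of the random transverse-field Ising spin chain in a longitudinal field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Griffiths–McCoy singularities of the random transverse-field Ising spin chain are derived from the microscopic Hamiltonian, without decimation, for any strength of disorder and any non-zero distance from the critical point. The relevant rare regions are shown to be typical samples of a conjugate chain, whose spontaneous magnetization fixes their moment in the paramagnet. In the entire disordered Griffiths phase we prove an asymptotic equation of state, including its logarithmic factors, its amplitude and the crossover between field and temperature. In the ordered phase with dynamical exponent $z>2$ we prove $m(H)-m_0\simeq AH^{2/z}|\ln H|^{1+2/z}$ and determine $A$. The exponent $1/(1+z)$, predicted there by renormalization, is excluded for every $z$.

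## I. Introduction

Rare regions make a random quantum magnet singular in a whole range of parameters around its critical point. The standard example is the random transverse-field Ising chain,

$$\hat H=-\sum_lJ_l\sigma^x_l\sigma^x_{l+1}-\sum_lh_l\sigma^z_l-H\sum_l\sigma^x_l ,\tag{1.1}$$

with independent random couplings $J_l>0$ and transverse fields $h_l>0$, each family identically distributed. Its Griffiths phases are labelled by the non-zero root $\Delta$ of

$$\left[(J/h)^{2\Delta}\right]_{\rm av}=1,\qquad \kappa\equiv2|\Delta|=1/z ,\tag{1.2}$$

where $[\dots]_{\rm av}$ is the disorder average. The chain is paramagnetic for $\Delta>0$ and ferromagnetic for $\Delta<0$.

We first recall what is known. McCoy treated a field acting on the boundary [1], and Fisher solved the strong disorder renormalization group (RG) near the critical point [2]. Equation (1.2) was found through a mapping to random walks [3]. Iglói [4] extended the RG to all $\Delta$ and obtained $c_V\sim T^\kappa$ together with

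$$\begin{aligned}&m\sim H^{\kappa},\quad \chi\sim T^{\kappa-1}&&(\Delta>0),\\ &m-m_0\sim H^{\kappa/(1+\kappa)}\ln H&&(\Delta<0),\end{aligned}\tag{1.3}$$

with undetermined amplitudes. Fisher's scaling functions, and the phenomenology of independent two-level clusters [5], suggest further logarithmic factors for $\Delta>0$.

The rigorous results on these singularities concern the free-fermion problem at $H=0$. For the integrated density of states, $\ln N(\epsilon)/\ln\epsilon\to\kappa$ is proved in Ref. [6]. The sharp power law of a closely related Lyapunov exponent is known in part of the parameter range [7], and bounds on the gap are given in Ref. [8]. A bulk field destroys the fermionic solution, and we know of no rigorous determination of the resulting singularity.

In this paper we determine it, amplitude included. We make two assumptions: $[(J/h)^\beta]_{\rm av}$ is finite for $\beta$ in an open interval containing $0$ and $2\Delta$, and $\ln(J/h)$ is not confined to the integer multiples of one number. The magnetization $m(H,T)$ is the averaged infinite-volume limit, taken in the ground state if $T=0$, and $m_0=m(0^+,0)$. The sign $\simeq$ means that the ratio of the two sides tends to one.

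The results involve a *conjugate chain*. Its variables $J^*$ and $h^*$ have the original distributions reweighted by $J^{2\Delta}$ and $h^{-2\Delta}$, respectively. Its control parameter is $-\Delta$, and we call its spontaneous magnetization $m_0^*$. With $v=|[\ln(J/h)]_{\rm av}|$ and $v^*=|[\ln(J^*/h^*)]_{\rm av}|$ we define

$$\mu_\Omega=\ln\frac1\Omega\times\begin{cases}m_0^*/v^*,&\Delta>0,\\ m_0/v,&\Delta<0.\end{cases}\tag{1.4}$$

For $\Delta>0$ we also define, with all variables independent,

$$\rho=\frac{[h^{-\kappa}]_{\rm av}}{v^*}\left[U^{\kappa/2-1}\right]_{\rm av}^2,\qquad U=1+\sum_{n\ge1}\prod_{l=1}^n\frac{J_l^2}{h_l^2}+\sum_{n\ge1}\prod_{l=1}^n\frac{h_l^{*2}}{J_l^{*2}} .\tag{1.5}$$

For $\Delta<0$ one interchanges $J$ and $h$ in Eq. (1.5).

Our main result is the equation of state in the *disordered Griffiths phase*. Let $p\ge0$ be an integer with $2p+1>\kappa$, and let $\Theta_T(x)=x^{-1/2}\tanh(x^{1/2}/T)$. Then, as $\Omega=\max(H,T)\to0$,

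$$\left(\frac{\partial}{\partial H^2}\right)^{p}\frac{m(H,T)}{H}\simeq\rho\,\mu_\Omega^{2p+2}\int_0^\infty d\epsilon\,\epsilon^{\kappa-1}\,\Theta_T^{(p)}(\epsilon^2+\mu_\Omega^2H^2).\tag{1.6}$$

For $p=0$ the origin may be approached in any manner. For $p\ge1$, where the derivatives remove the regular background, we require $T=O(H|\ln H|)$. In particular, if $\kappa$ is not an odd integer,

$$m(H,0)-P(H)\simeq\tfrac12\,{\rm B}\!\left(\tfrac\kappa2,\tfrac{1-\kappa}2\right)\rho\,\mu_H(\mu_HH)^\kappa .\tag{1.7}$$

Here ${\rm B}$ is Euler's beta function and $P$ is an odd polynomial of degree below $\kappa$, absent for $\kappa<1$. For $\kappa<1$ the zero-field susceptibility is

$$\chi(T)\simeq\rho\,\mu_T^2\,T^{\kappa-1}\int_0^\infty du\,u^{\kappa-2}\tanh u .\tag{1.8}$$

In the *ordered Griffiths phase* we prove, for all $\kappa$ and small $H$,

$$0\le m(H,0)-m_0\le H^{\min(1,2\kappa)}|\ln H|^{C}\tag{1.9}$$

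with a constant $C$. This contradicts the second line of Eq. (1.3). For $\kappa<1/2$ the exact behavior is

$$m(H,0)-m_0\simeq\frac{\pi\,{\rm B}(\kappa,\kappa)}{2\kappa\sin2\pi\kappa}\,\frac{\rho^2}{v}\,\mu_H(\mu_HH)^{2\kappa}.\tag{1.10}$$

In both phases the number per site of fermion modes with energy below $2\epsilon$, and the zero-field specific heat, are

$$N(\epsilon)\simeq\frac\rho\kappa\,\epsilon^\kappa,\qquad c_V\simeq\rho\,T^\kappa\int_0^\infty\frac{u^{\kappa+1}du}{\cosh^2u}.\tag{1.11}$$

Section II reduces the infinite chain to blocks of logarithmic length. Section III gives the statistics of their energies and moments. Equations (1.6)–(1.10) are proved in Sec. IV and discussed in Sec. V. Equation (1.11) is derived in the Appendix.

## II. Reduction to finite blocks

We write $\sigma_n$ for $\sigma_n^x$. The letters $C,c,\gamma$ denote positive constants that may change from line to line. A block $\Lambda=\{1,\dots,L\}$ has either free ends, with averages $\langle\dots\rangle$, or the spins $0$ and $L+1$ frozen to $+1$, with averages $\langle\dots\rangle^+$.

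By the Trotter formula a block is a limit of classical ferromagnets. For local longitudinal fields $H_l\ge0$ it therefore obeys the following inequalities [9].

- *GKS:* imaginary-time correlations of the $\sigma_n$ are non-negative and do not decrease with any $J_l$ or $H_l$.
- *GHS:* $\chi_{nl}=\partial\langle\sigma_n\rangle/\partial H_l$ does not increase with any $H_{l'}$.

By GKS the limit $m$ exists and lies between $[\langle\sigma_n\rangle]_{\rm av}$ and $[\langle\sigma_n\rangle^+]_{\rm av}$.

### A. Low-lying spectrum

In terms of the Majorana operators $a_l=\sigma_l^x\prod_{k<l}\sigma^z_k$ and $b_l=\sigma_l^y\prod_{k<l}\sigma^z_k$, the free block at $H=0$ reads [10]

$$\hat H_0=i\sum_l(Da)_lb_l,\qquad D_{ll}=h_l,\quad D_{l,l+1}=-J_l .\tag{2.1}$$

The fermion energies are $2\epsilon_k$, where $\epsilon_1<\epsilon_2<\dots$ are the singular values of the bidiagonal matrix $D$. The inverse $W=D^{-1}$ is upper triangular, with entries

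$$w_{ij}=\frac{J_i\cdots J_{j-1}}{h_i\cdots h_j},\qquad i\le j .\tag{2.2}$$

Two rows $i<i'$ of a minor of $W$ are proportional unless the minor contains a column in $[i,i')$. Hence the non-zero $q\times q$ minors are the products $w_I=w_{i_1j_1}\cdots w_{i_qj_q}$, where $I$ is a family of $q$ disjoint intervals. The Cauchy–Binet formula gives

$$S_q\equiv\sum_{k_1<\dots<k_q}(\epsilon_{k_1}\cdots\epsilon_{k_q})^{-2}=\sum_Iw_I^2 .\tag{2.3}$$

Sums of this kind also underlie the gap estimates of Ref. [8]. For $\Delta>0$, Eq. (1.2) gives $[w_I^\kappa]_{\rm av}=[h^{-\kappa}]^q_{\rm av}$. There are at most $L^{2q}$ families, so

$$\left[(\epsilon_1\cdots\epsilon_q)^{-\kappa}\right]_{\rm av}\le\left[S_q^{\kappa/2}\right]_{\rm av}\le L^C,\qquad q=1,2,3 .\tag{2.4}$$

### B. Influence of the boundaries

Let $d$ be the distance of site $n$ from the ends of the block. Since $[\hat H_0,b_l]=2i(Da)_l$, we have

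$$\sigma_1=a_1=\frac1{2i}[\hat H_0,G],\qquad G=\sum_jw_{1j}b_j .$$

To first order, a field $\lambda$ on the first spin thus acts as the unitary rotation $e^{-i\lambda G/2}$. The operator $b_j$ commutes with $\sigma_n$ for $j<n$. At zero field and any temperature it follows that

$$\chi_{n1}=\tfrac i2\langle[G,\sigma_n]\rangle\le\sum_{j\ge n}w_{1j}.\tag{2.5}$$

By GHS, freezing spin $0$ raises $\langle\sigma_n\rangle$ by at most $\min(1,J_0\chi_{n1})$, whatever non-negative fields are present. For $0<\beta\le1$ this is at most $\sum_{j\ge n}(J_0w_{1j})^\beta$. In the paramagnet $[(J/h)^\beta]_{\rm av}<1$ for small $\beta$. Treating both ends in this way, we obtain

$$[\langle\sigma_n\rangle^+-\langle\sigma_n\rangle]_{\rm av}\le Ce^{-cd}\qquad(\Delta>0;\ H,T\ge0).\tag{2.6}$$

In particular $m(0^+,T)=0$.

For the ferromagnet we take $T=0$ and let a field $g>0$ act on spin $L$. We represent it by an extra site with $h_{L+1}=0$, $J_L=g$ and $\sigma_{L+1}=1$. Define

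$$\nu_l=\prod_{k<l}\frac{h_k}{J_k},\qquad V_j=\sum_{l=j+1}^{L+1}\nu_l^2,\qquad Y=\sum_{l=1}^{L+1}\nu_la_l .$$

The operator $Y$ commutes with $\hat H_0$ and with $\sigma_{L+1}$. Comparing the coefficients of each $a_l$, one finds

$$\sigma_1=\frac Y{V_0}+\frac1{2i}\Big[\hat H_0,\sum_{j\le L}\frac{V_j\,b_j}{V_0h_j\nu_j}\Big].\tag{2.7}$$

The first term does not perturb the non-degenerate ground state. Since $V_0\ge1$, the argument of Eq. (2.5) gives $\chi_{n1}\le\sum_{n\le j<l}\nu_l^2/(h_j\nu_j)$.

For small $\beta$ both $[(h/J)^\beta]_{\rm av}$ and $[(h/J)^{2\beta}]_{\rm av}$ are below one. The $\beta$-th moment of each term then decays exponentially in $l$, with an extra factor $g^{-2\beta}$ for $l=L+1$. Thus, when a field of at least $g$ acts on the right end, freezing spin $0$ changes $[\langle\sigma_n\rangle]_{\rm av}$ by at most $C(1+g^{-2\beta})e^{-cn}$. This yields, for $\Delta<0$ and $T=0$,

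$$\begin{aligned}[\langle\sigma_n\rangle^+-\langle\sigma_n\rangle]_{\rm av}&\le C(1+H^{-1})e^{-cd},\\ [\langle\sigma_n\rangle^+]_{\rm av}-m(H,0)&\le Ce^{-cd}.\end{aligned}\tag{2.8}$$

The first line follows with $g=H$. It shows that $+$ blocks also converge to $m(H,0)$.

For the second line take $g=J_L$, which has a finite moment of order $-2\beta$. By GKS, moving the frozen left spin outwards leaves $\langle\sigma_n\rangle$ between its values for a free and a frozen left end. The same holds on the right. Letting $H\to0^+$, the second line holds also at $H=0$, with $m_0$ in place of $m(H,0)$.

Since $Y^2=V_0$, Eq. (2.7) contains the known surface magnetization $\langle\sigma_1\rangle=V_0^{-1/2}$ [10]. The series $\sum_l\nu_l^2$ converges almost surely, so GKS gives $m_0>0$.

### C. Reduction to two levels

For an energy scale $\Omega\to0$ we set

$$\Gamma=\ln(1/\Omega),\quad\eta=e^{-\sqrt\Gamma},\quad r=\lceil\Gamma^{2/3}\rceil,\quad L=3\lceil R\Gamma\rceil .\tag{2.9}$$

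Let $\Lambda'$ be the middle third of $\Lambda$, and let $M$ and $M'$ be the sums of $\sigma_n$ over $\Lambda$ and $\Lambda'$. We fix $R>3/v+3/v^*$ so large that $e^{-cd}=O(\Omega^{2\kappa+2})$ on $\Lambda'$. A quantity is called *negligible* if it vanishes faster than every power of $\Gamma$. An example is $L^C\eta^\gamma$.

Suppose that at $H=0$ the two lowest levels of a block are within $\Omega^{1+o(1)}$ of each other, and that all others lie at least $\eta^2$ higher. Let $\Pi$ project on this doublet. We need two consequences.

(i) *Let $HL$ and $T$ be $O(\Omega)$, and let $\Pi\hat H\Pi$ have a splitting of at least $\Omega^{1+o(1)}$. Then $\langle\sigma_n\rangle$ may be computed within the doublet, with error $\Omega^{1/2+o(1)}$.*

To see this, add $-\lambda\sigma_n$ to $\hat H$, with $|\lambda|\le\Omega^{3/2}$. By the min–max principle, projection changes the two lowest levels by $O(\Omega^2/\eta^2)$. The other levels have relative weight at most $2^Le^{-c\eta^2/T}$. The exact and projected free energies therefore differ by $O(\Omega^2/\eta^2)$. The former is concave in $\lambda$, and the second derivative of the latter is bounded by $C$ over the splitting. Comparing difference quotients at $\lambda=\pm\Omega^{3/2}$ proves (i).

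(ii) *Suppose $\Pi\sigma_n\Pi=\alpha_n+\mu_nX+O(\eta)$, with one Pauli matrix $X$ for all $n$. Let $\mu$ and $\mu'$ be the sums of $\mu_n$ over $\Lambda$ and $\Lambda'$. Then in the ground state in a uniform probe field $g=\eta^3$,*

$$\langle\sigma_n\rangle_g=\alpha_n+\theta\mu_n+O(L\eta),\qquad\theta\mu=|\mu|+O(L^2\eta),\tag{2.10}$$

*where $|\theta|\le1$ and $\theta$ does not depend on $n$.*

Indeed, the component of this ground state outside the doublet has norm $O(gL/\eta^2)$. This gives the first relation, with $\theta=\langle X\rangle_g$. The second follows from the variational principle, with the eigenvectors of $X$ as trial states.

## III. Statistics of energies and magnetic moments

In this section $\Delta>0$. The ordered phase will be brought to this case by duality.

### A. Change of the disorder distribution

Let $I$ be a family of $q=1$ or $2$ disjoint intervals. We write $[\dots]_I$ for the average in which the variables occurring in $w_I$ have the conjugate distribution. Put $Q=S_q/w_I^2\ge1$. Inserting $1=\sum_Iw_I^2/S_q$ gives the exact identity

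$$\left[S_q^{\kappa/2}F\right]_{\rm av}=[h^{-\kappa}]_{\rm av}^q\sum_I\left[Q^{\kappa/2-1}F\right]_I\tag{3.1}$$

for any bounded $F$. This type of change of measure goes back to Pollak, Yakir and Siegmund [11]. Tail constants of random series were expressed through two-sided sums, similar to $U$, by Enriquez, Sabot and Zindy [12].

A minor of $W$ satisfies $w_I\le(\epsilon_1\cdots\epsilon_q)^{-1}$. Equation (2.4) therefore implies

$$[Q^{\kappa/2}]_I\le L^C,\qquad[\epsilon_{q+1}^{-\kappa}]_I\le L^C .$$

By Hölder's inequality, events of negligible probability may thus be omitted on the right of Eq. (3.1). By Markov's inequality we may assume

$$Q\le1/\eta,\qquad\epsilon_{q+1}\ge\eta^2 .\tag{3.2}$$

The variables $\ln J$ and $\ln h$ have exponential moments in both ensembles. By Bernstein's inequality we may also assume, for all $i'\le j'$,

$$\ln w_{i'j'}=v^*\,|[i',j']\cap I|-v\,|[i',j']\setminus I|+O(\Gamma^{3/5}).\tag{3.3}$$

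We also need the magnetization in the probe field. Consider a free or $+$ block made of a bounded number of original and conjugate stretches. One of the two ensembles is ferromagnetic. Call its spontaneous magnetization $m_F$ and the union of its stretches $\Lambda_F$. Outside an event of negligible probability, every interval $K\subset\Lambda$ satisfies

$$\sum_{n\in K}\langle\sigma_n\rangle_g=m_F\,|K\cap\Lambda_F|+o(\Gamma).\tag{3.4}$$

To prove this, use GKS to bound $\langle\sigma_n\rangle_g$ below and above by its values in the window $[n-r,n+r]$ with free and $+$ ends. For all but $O(r)$ sites the window lies inside one stretch. Since $g\to0$ and $g^{-1}e^{-cr}\to0$, Eqs. (2.6) and (2.8) show that the averages of both bounds tend to $m_F$ on $\Lambda_F$ and to zero elsewhere.

Bounds belonging to the same residue class of $n$ modulo $2r+3$ are independent. Hoeffding's inequality, applied to each class, bounds the probability of a total fluctuation above $\Gamma^{9/10}$ by $L^C\exp(-c\Gamma^{2/15})$. This proves Eq. (3.4).

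### B. Summation over the length of a rare region

For an interval $[i,j]$ of $I$ with $j-i>2r$ define

$$U_i=\sum_{|i'-i|\le r}\frac{w_{i'j}^2}{w_{ij}^2},\qquad U_j=\sum_{|j'-j|\le r}\frac{w_{ij'}^2}{w_{ij}^2}.\tag{3.5}$$

Away from other intervals and from the ends of the block, these are independent copies of $U$ with both series cut after $r$ terms. Their moments of order $\kappa/2-1$ converge to that of $U$. The latter is finite. For $\kappa\le2$ this follows from $U\ge1$. For $\kappa>2$ it follows because $[(J/h)^{\kappa-2}]_{\rm av}$ and $[(h^*/J^*)^{\kappa-2}]_{\rm av}=[(J/h)^2]_{\rm av}$ are both below one.

Separating the factors near the two ends, we write

$$\ln\left(w_{ij}\sqrt{U_iU_j}\right)=\xi+\Sigma_{j-i-2r}.\tag{3.6}$$

Here $\Sigma_\ell$ is a random walk of $\ell$ steps $\ln(J^*/h^*)$, independent of $(U_i,U_j,\xi)$. The law of this triple does not depend on $j-i$. On the event (3.3) we have $\ln U_{i},\ln U_j=O(\Gamma^{3/5})$ and $\xi=2rv^*+O(\Gamma^{3/5})$.

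We use the renewal theorem for a non-arithmetic walk with positive drift [13]. It states that for continuous $\Psi$ with $|\Psi(x)|\le Ce^{-\gamma|x|}$,

$$\sum_{\ell\ge0}[\Psi(x-\Sigma_\ell)]_{\rm av}\to\frac1{v^*}\int_{-\infty}^\infty\Psi\qquad(x\to\infty),\tag{3.7}$$

and that the sum is bounded uniformly in $x\in\mathbb R$.

### C. Joint law of the gap and the moment

The two lowest states $|0\rangle,|1\rangle$ of a free block have opposite parity. Hence $\Pi\sigma_n\Pi=\mu_nX$ with $\mu_n=\langle0|\sigma_n|1\rangle$, and we choose the signs so that $\mu\ge0$. Because $L=O(\Gamma)$, the ratios $\mu/\mu_\Omega$ and $\mu'/\mu_\Omega$ are bounded.

Let $\Psi(x,s)$ be continuous, with $|\Psi|\le Ce^{-\gamma|x|}$ for bounded $s$. We show that

$$\frac1{|\Lambda'|}\left[\epsilon_1^{-\kappa}\,\frac{\mu'}{\mu_\Omega}\,\Psi\!\left(\ln\frac{\epsilon_1}\Omega,\frac\mu{\mu_\Omega}\right)\right]_{\rm av}\to\rho\int_{-\infty}^\infty dx\,\Psi(x,1).\tag{3.8}$$

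Apply Eq. (3.1) with $I=[i,j]$, absorbing the factor $(S_1\epsilon_1^2)^{-\kappa/2}\le1$ into $F$. From $w_{ij}\le1/\epsilon_1\le w_{ij}\sqrt Q$ and Eqs. (3.2) and (3.3),

$$\ln(1/\epsilon_1)=v^*(j-i)+O(\Gamma^{3/5}).$$

Up to negligible terms, only intervals with $|v^*(j-i)-\Gamma|\le\Gamma^{5/8}$ contribute. We call them admissible.

For an admissible interval, Eq. (3.2) gives $S_1\epsilon_1^2\to1$. By Eq. (3.3), $w_{i'j'}\le e^{-cr}w_{ij}$ unless $i'$ and $j'$ are within $r$ of $i$ and $j$. The remaining entries factorize as $w_{i'j'}=w_{i'j}w_{ij'}/w_{ij}$. Hence

$$Q\simeq U_iU_j,\qquad\ln(\epsilon_1/\Omega)=x+o(1),\qquad x\equiv\Gamma-\xi-\Sigma_{j-i-2r}.$$

Next, Eqs. (2.10) and (3.4) give $\theta\mu=m_0^*(j-i)+o(\Gamma)$. So $\mu$ is of order $\Gamma$, and then $\theta\to1$. Therefore

$$\mu/\mu_\Omega\to1,\qquad\mu'/\mu_\Omega=\zeta_i+o(1),\tag{3.9}$$

where $\zeta_i$ is the fraction of the $\lfloor\Gamma/v^*\rfloor$ sites starting at $i$ that lie in $\Lambda'$. Note that $\sum_i\zeta_i=|\Lambda'|$.

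All these errors are uniform. By the continuity and decay of $\Psi$, the integrand in Eq. (3.1) equals

$$(U_iU_j)^{\kappa/2-1}\left\{\zeta_i\Psi(x,1)+o(1)\,e^{-\gamma|x|/2}\right\}.$$

Fix $i$, condition on $(U_i,U_j,\xi)$, and sum over $j$. The uniform bound in Eq. (3.7) shows that the error terms total $o(L)$. Intervals with one end within $r$ of the boundary of $\Lambda$ total $O(r)$, by the same bound applied to the sum over their other end.

In the main term, Bernstein's inequality allows us to restore the non-admissible lengths at negligible cost. Equation (3.7) then gives

$$\zeta_i\left\{\frac{[U^{\kappa/2-1}]^2_{\rm av}}{v^*}\int dx\,\Psi(x,1)+o(1)\right\}.$$

Summing over $i$ and multiplying by $[h^{-\kappa}]_{\rm av}$ proves Eq. (3.8). The proof is unchanged if $\Psi$ depends continuously on a further parameter that converges as $\Omega\to0$.

## IV. Singularities of thermodynamic quantities

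### A. Disordered Griffiths phase

Put $H=y\Omega/\mu_\Omega$ and $T=t\Omega$, where $t$ has a finite limit. Define

$$\phi(y)=\frac{m(H,T)}{\mu_\Omega\Omega^\kappa}.$$

By Eq. (2.6) we may replace $m$ by $[\langle M'\rangle]_{\rm av}/|\Lambda'|$. Within the doublet, $\langle M'\rangle$ equals $\mu'f(y)$, where

$$f(y)=sy\,\Theta_t(u^2+s^2y^2),\qquad u=\epsilon_1/\Omega,\quad s=\mu/\mu_\Omega .\tag{4.1}$$

Fix $p+1$ distinct positive values of $y$. Let $\mathcal Df$ be $p!$ times the divided difference of $f(y)/y$, regarded as a function of $y^2$, at these nodes. The operation $\mathcal D$ annihilates $y,y^3,\dots,y^{2p-1}$. We have $|f|\le1$, and the partial fraction expansion of $\tanh$ gives $|\Theta_t^{(p)}(x)|\le p!\,x^{-p-1/2}$. Thus

$$|\mathcal Df|\le C\min(1,u^{-2p-1}).\tag{4.2}$$

We claim that $[\mathcal D\langle M'\rangle-\mu'\mathcal Df]_{\rm av}$ is $\Omega^\kappa$ times a negligible quantity. There are three classes of blocks.

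1. *Blocks with $\epsilon_1>\Omega/\eta$.* For complex $|H|\le\epsilon_1/2L$ the Riesz projector of the ground state is analytic and has norm at most 2. So the ground-state value of $M'$ is odd, analytic and bounded by $2L$ for $|y|\le cu$. Thermal corrections are at most $CL2^Le^{-cu}$. By Cauchy's estimate and Eq. (4.2), both terms are $O(Lu^{-2p-1})$. By Eq. (2.4) their contribution is at most $L^C\Omega^\kappa\eta^{2p+1-\kappa}$.

2. *Blocks with $\epsilon_1<\Omega\eta$, or with $\epsilon_1\le\Omega/\eta$ and $\epsilon_2<\eta^2$.* Both terms are $O(L)$. By Eq. (2.4) these blocks have probability at most $L^C(\Omega\eta)^\kappa$.

3. *All other blocks.* They have probability at most $L^C(\Omega/\eta)^\kappa$. Statement (i) of Sec. II C bounds the difference by $\Omega^{1/2+o(1)}$.

This proves the claim. Since $2p+1>\kappa$, Eq. (4.2) allows us to take $\Psi=u^\kappa\mathcal Df$ in Eq. (3.8). We obtain

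$$\mathcal D\phi\to\rho\int_0^\infty du\,u^{\kappa-1}\,\mathcal D\left\{y\,\Theta_t(u^2+y^2)\right\}.\tag{4.3}$$

To pass from differences to derivatives we use the Lee–Yang theorem [9], which extends to a block by the Trotter formula and Hurwitz's theorem. The partition function is even in $H$, of exponential type, and has only imaginary zeros $\pm i\lambda_k$. Therefore

$$\langle M\rangle/H=2T\sum_k(H^2+\lambda_k^2)^{-1}$$

is completely monotone in $H^2$. This property survives the limit $T\to0$, the disorder average and the thermodynamic limit.

The $p$-th derivative of $\phi/y$ with respect to $y^2$ is thus monotone, and $\mathcal D\phi$ equals its value at a point within the range of the nodes. Placing the nodes just below and just above a given $y>0$, and then letting them merge, we find

$$\left(\frac\partial{\partial y^2}\right)^p\frac{\phi}y\to\rho\int_0^\infty du\,u^{\kappa-1}\Theta_t^{(p)}(u^2+y^2),\tag{4.4}$$

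locally uniformly in $y>0$ and $t\ge0$.

For $p=0$ we still have to treat $y\to0$ at $t>0$. Consider $\chi_{nl}$ at zero field, for $n\in\Lambda'$, in an arbitrarily large chain containing $\Lambda$.

- For $l\in\Lambda$, freeze the spins outside $\Lambda$ and apply GHS. This bounds $\chi_{nl}$ by its value in the free block plus $\langle\sigma_n\rangle^+/T$.
- For $l\notin\Lambda$, freeze all spins at distance at least $|l-n|$ from $n$. Equation (2.6) gives $[\chi_{nl}]_{\rm av}\le Ce^{-c|l-n|}/T$.

In the free block, with $\mathcal M=\int_0^{1/T}M(\tau)d\tau$, GKS gives

$$\langle\sigma_n\rangle_H=\frac{\langle\sigma_n\sinh H\mathcal M\rangle_0}{\langle\cosh H\mathcal M\rangle_0}\ge\frac{H\sum_l\chi_{nl}}{\cosh(HL/T)} .$$

Since $m$ is concave by GHS, it follows for $0<H'\le H$ that

$$\frac{m(H,T)}H\le\frac{m(H',T)}{H'}\le\cosh\!\left(\frac{HL}T\right)\frac{m(H,T)}H+\frac{CL\,\Omega^{2\kappa+2}}T .\tag{4.5}$$

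Here $HL/T\le Cy/t$. Letting first $\Omega\to0$ and then $y\to0$ extends Eq. (4.4), for $p=0$, uniformly down to zero field.

Now choose $\Omega=\max(T,H|\ln H|)$, which changes $\mu_\Omega$ only by a factor $1+o(1)$. In the original units Eq. (4.4) is Eq. (1.6), and $H\to0$ gives Eq. (1.8). For Eq. (1.7) take $T=0$ and the smallest allowed $p$. If $p\ge1$, the singularity in Eq. (1.6) is then integrable in $H^2$, and $p$ integrations give the result.

### B. Ordered Griffiths phase

Let $\Delta<0$, $T=0$ and $H=\Omega/\mu_\Omega$. By Eq. (2.8),

$$m(H,0)-m_0=\frac{[\delta M']_{\rm av}}{|\Lambda'|}+O(\Omega^{2\kappa+2}),\qquad\delta M'=\langle M'\rangle_H^+-\langle M'\rangle^+_0 .\tag{4.6}$$

We use the duality $\tau_n^z=\sigma_n\sigma_{n+1}$, $\tau^x_{n-1}\tau^x_n=\sigma_n^z$. It maps the $+$ block at $H=0$ to the even sector of a free paramagnetic block with sites $0,\dots,L$, fields $J_n$ and couplings $h_n$. From now on $W$, $\epsilon_k$, $S_q$, $a_n$ and $b_n$ refer to this dual block.

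Only pairs of fermions can be excited, so the gap is $2(\epsilon_1+\epsilon_2)$ and $\chi_{nl}\le1/\epsilon_2$. By GHS,

$$0\le\delta M'\le CL\min(1,\Omega/\epsilon_2).\tag{4.7}$$

Equation (2.4) gives $[\epsilon_2^{-2\kappa}]_{\rm av}\le L^C$, and Eq. (1.9) follows.

Now let $\kappa<1/2$. We apply Eq. (3.1) with $I=[i,j]\cup[k,l]$, $j<k$, to

$$F=\frac{\delta M'}{\mu_\Omega}(\Omega^4S_2)^{-\kappa/2}\le C\left(\frac{\epsilon_1\epsilon_2}{\Omega^2}\right)^\kappa\min\left(1,\frac\Omega{\epsilon_2}\right).\tag{4.8}$$

This is bounded, and it is negligible unless $\epsilon_1$ and $\epsilon_2$ both lie in $[\Omega\eta,\Omega/\eta]$. The entries $w_{ij},w_{kl},w_{il}$ are at most $1/\epsilon_1$, while $w_{ij}w_{kl}\ge\sqrt\eta/(\epsilon_1\epsilon_2)$ by Eq. (3.2). In view of Eq. (3.3) we may therefore restrict the sum to

$$|v^*(j-i)-\Gamma|\le\Gamma^{5/8},\quad|v^*(l-k)-\Gamma|\le\Gamma^{5/8},\quad v(k-j)\ge\Gamma-\Gamma^{5/8}.\tag{4.9}$$

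In the original spins, this describes a ferromagnetic cluster $[j,k]$ between two paramagnetic stretches.

*The Hamiltonian of the doublet.* Let $e_i,e_j,e_k,e_l$ be the positive unit vectors formed from the ratios in Eq. (3.5). Each is supported within $r$ of its end point. Define

$$\tilde J_1=\frac1{w_{ij}\sqrt{U_iU_j}},\quad\tilde J_2=\frac1{w_{kl}\sqrt{U_kU_l}},\quad\tilde h=\frac{w_{il}}{w_{ij}w_{kl}\sqrt{U_jU_k}} .\tag{4.10}$$

By Eqs. (3.3) and (4.9), every entry of $W$ not within $r$ of $(i,j)$, $(k,l)$ or $(i,l)$ is at most $e^{-cr}/\Omega$. In operator norm, therefore,

$$W=\frac{e_ie_j^T}{\tilde J_1}+\frac{e_ke_l^T}{\tilde J_2}+\frac{\tilde h\,e_ie_l^T}{\tilde J_1\tilde J_2}+O(e^{-cr}/\Omega).$$

The explicit part has rank two. Its two singular values are $\Omega^{-1}\exp O(\Gamma^{5/8})$, far above the error. Hence $S_2\simeq(\tilde J_1\tilde J_2)^{-2}$ and $Q\simeq U_iU_jU_kU_l$. Moreover, the leading left and right singular planes of $W$ have orthonormal bases within $O(e^{-cr})$ of $(e_i,e_k)$ and $(e_j,e_l)$.

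Let $\gamma_1,\dots,\gamma_4$ be the corresponding Majorana operators. They equal $e_i\cdot a$, $e_j\cdot b$, $e_k\cdot a$ and $e_l\cdot b$ up to $O(e^{-cr})$. Inverting the $2\times2$ matrix, the part of $\hat H_0$ containing them is

$$i\tilde J_1\gamma_1\gamma_2+i\tilde h\gamma_2\gamma_3+i\tilde J_2\gamma_3\gamma_4+O(\Omega e^{-cr}).$$

This is a two-site chain, and the doublet is its even sector. There $-i\gamma_1\gamma_2=-i\gamma_3\gamma_4\equiv X$ and $-i\gamma_2\gamma_3\equiv Z$ are Pauli matrices. Up to a constant,

$$\Pi\hat H_0\Pi=-(\tilde J_1+\tilde J_2)X-\tilde hZ+O(\Omega e^{-cr}).\tag{4.11}$$

By Eq. (3.2) the other levels lie at least $\eta^2$ higher, so Sec. II C applies.

*The moment.* The operator $\sigma_n=\prod_{n'<n}\tau^z_{n'}$ anticommutes with $a_{n'},b_{n'}$ for $n'<n$ and commutes with the others. Up to $O(e^{-cr})$ this has three consequences.

- Every $\sigma_n$ commutes with $\gamma_1\gamma_2$ or with $\gamma_3\gamma_4$. Hence $\Pi\sigma_n\Pi=\alpha_n+\mu_nX$.
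- For $j+r<n\le k-r$ it anticommutes with $\gamma_2\gamma_3$. Hence $\alpha_n=0$.
- For $n\le j-r$ or $n>k+r$ it commutes with $\gamma_2\gamma_3$. Hence $\mu_n=0$.

Equations (2.10) and (3.4) now give $\theta\mu=m_0(k-j)+o(\Gamma)$, and so $|\theta|\to1$. To fix the sign, note that at zero field $\langle X\rangle\ge\exp(-C\Gamma^{5/8})$ by Eq. (4.11). The magnetization of the cluster is non-negative by GKS, so $\mu>0$. Thus

$$\mu=m_0(k-j)+o(\Gamma),\qquad\mu'=m_0\,|[j,k]\cap\Lambda'|+o(\Gamma).\tag{4.12}$$

*The summation.* Put $u_{1,2}=\tilde J_{1,2}/\Omega$, $u_0=\tilde h/\Omega$, $u=u_1+u_2$ and $s=\mu/\mu_\Omega$. Statement (i) of Sec. II C gives $F=(1+o(1))(\mu'/\mu_\Omega)\Psi$ plus a negligible term, where

$$\Psi=(u_1u_2)^\kappa\left\{\frac{u+s}{\sqrt{(u+s)^2+u_0^2}}-\frac u{\sqrt{u^2+u_0^2}}\right\}.\tag{4.13}$$

The bracket is bounded both by $C\min(1,1/u)$ and by $C\min(1/u_0,u_0^2/u^2)$. Take a geometric mean of these bounds with a small weight on the second. Use also $u_1u_2\le u^2\min(u_1/u_2,u_2/u_1)$. Since $0<2\kappa<1$, it follows that $\Psi$ decays exponentially in $|\ln u_0|+|\ln u_1|+|\ln u_2|$.

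In particular only $|v(k-j)-\Gamma|\le\Gamma^{5/8}$ contributes. Equation (3.9) then holds again, with $\zeta_i$ the fraction lying in $\Lambda'$ of the $\lfloor\Gamma/v\rfloor$ sites starting at $i+\lfloor\Gamma/v^*\rfloor$.

Condition on the variables near the four end points. As in Eq. (3.6), the quantities $-\ln\tilde J_1$, $-\ln\tilde h$ and $-\ln\tilde J_2$ become three independent shifted random walks, with drifts $v^*$, $v$ and $v^*$. Each renewal measure is uniformly bounded on unit intervals and converges as in Eq. (3.7), so the same holds for their product. Summing over the three lengths and over $i$, as in Sec. III C, gives

$$\frac{m(H,0)-m_0}{\mu_\Omega\Omega^{2\kappa}}\to\frac{\rho^2}v\int\frac{du_0\,du_1\,du_2}{u_0u_1u_2}\,\Psi\Big|_{s=1}.\tag{4.14}$$

The $u_0$ integral of the bracket is a Frullani integral, equal to $\ln(1+1/u)$. The remaining integral is

$${\rm B}(\kappa,\kappa)\int_0^\infty du\,u^{2\kappa-1}\ln\left(1+\frac1u\right)=\frac{\pi\,{\rm B}(\kappa,\kappa)}{2\kappa\sin2\pi\kappa}.$$

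Since $\Omega=\mu_\Omega H$ and $\mu_\Omega\simeq\mu_H$, this is Eq. (1.10).

## V. Discussion

In the disordered phase our results confirm the powers of $H$ and $T$ found in Ref. [4], and they give its weak universality a precise form. The whole scaling function depends only on $\Delta$. The disorder enters otherwise through two scale factors, $\rho$ and $m_0^*/v^*$. Both are zero-field quantities, although $m_0^*$ is not known in closed form. For $\kappa<1$ the ratio $T\chi/(c_V\ln^2T)$ tends to $(m_0^*/v^*)^2$ times a known function of $\kappa$. The thermodynamics of the paramagnet thus measures the order parameter of the conjugate ferromagnet.

Equation (1.3) is corrected in two respects. First, the moment of a cluster of energy $\Omega$ grows as $\ln(1/\Omega)$ and does not saturate. This produces the factors $|\ln H|^{1+\kappa}$ and $\ln^2T$, in line with rare-region phenomenology [2,5].

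Second, in the ordered phase Ref. [4] sets the energy scale by the Zeeman energy of the large domains. These domains are already polarized at $H=0^+$. The response comes from clusters of logarithmic size that are isolated by two weak links, and this doubles the exponent. The same configurations were used in RG studies of dynamics in ordered Griffiths phases [14].

Our estimates are not uniform as $\Delta\to0$, so they do not establish Fisher's critical exponents. In the ordered phase we have not treated the magnetization at $T>0$, and for $\kappa\ge1/2$ we have only the bound (1.9). Arithmetic distributions are excluded, and for them one expects log-periodic amplitudes.

## Appendix: Density of states

Duality changes $D$ only by transposition, signs and boundary terms. It leaves $N(\epsilon)$ unchanged, so we take $\Delta>0$.

The off-diagonal entries of $A=D^TD$ are non-positive. Hence $e^{-\tau A}$ has non-negative entries, and its integral over $\tau>0$ is $WW^T$. Enlarging the block changes only rows $1$ and $L$ among the rows of $A$. By Duhamel's formula, $(e^{-\tau A})_{nn}$ then changes by at most

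$$(J_0^2+h_0J_0)\sum_{j\ge n}w_{nj}w_{1j}+J_Lw_{nL},$$

and also by at most 1. A small fractional moment, as in Sec. II B, bounds the average change by $Ce^{-cd}$, uniformly in $\tau$. With $\tau=\Omega^{-2}$ we obtain

$$\int e^{-\epsilon^2/\Omega^2}dN(\epsilon)=\frac1{|\Lambda'|}\sum_k\left[\omega_k\,e^{-\epsilon_k^2/\Omega^2}\right]_{\rm av}+O(\Omega^{2\kappa+2}),\tag{A1}$$

where $\omega_k\le1$ is the weight in $\Lambda'$ of the $k$-th eigenvector of $A$. Since $[\epsilon_2^{-2\kappa}]_{\rm av}\le L^C$, the terms with $k\ge2$ total at most $L^C\Omega^{2\kappa}$.

For $k=1$ we repeat Sec. III C with $\omega_1$ in place of $\mu'/\mu_\Omega$. For an admissible interval, the first eigenvector has weight $\epsilon_1^2\sum_{j'}w_{nj'}^2+O(\epsilon_1^2/\epsilon_2^2)$ at site $n$. By Eq. (3.3) it is concentrated within $r$ of $i$. Except for $O(r)$ values of $i$, we therefore have $\omega_1=\zeta_i+o(1)$, where $\zeta_i$ is now the indicator of $i\in\Lambda'$.

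Taking $\Psi=u^\kappa e^{-u^2}$ with $u=e^x$, we find

$$\int e^{-\epsilon^2/\Omega^2}dN(\epsilon)\simeq\rho\,\Omega^\kappa\int_0^\infty du\,u^{\kappa-1}e^{-u^2}.\tag{A2}$$

Karamata's Tauberian theorem [13] gives the first relation in Eq. (1.11). The second follows from $c_V=\int(\epsilon/T)^2\cosh^{-2}(\epsilon/T)\,dN(\epsilon)$.

## References

[1] B. M. McCoy, Phys. Rev. **188**, 1014 (1969).

[2] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[3] F. Iglói and H. Rieger, Phys. Rev. E **58**, 4238 (1998); F. Iglói, R. Juhász and H. Rieger, Phys. Rev. B **59**, 11308 (1999).

[4] F. Iglói, Phys. Rev. B **65**, 064416 (2002), arXiv:cond-mat/0108350.

[5] M. J. Thill and D. A. Huse, Physica A **214**, 321 (1995); T. Senthil and S. Sachdev, Phys. Rev. Lett. **77**, 5292 (1996); T. Vojta, J. Phys. A **39**, R143 (2006).

[6] F. Dorsch and H. Schulz-Baldes, arXiv:1907.11492; J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2303.09816.

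[7] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983); G. Genovese, G. Giacomin and R. L. Greenblatt, Commun. Math. Phys. **351**, 923 (2017).

[8] F. C. Alcaraz, J. A. Hoyos and R. A. Pimenta, arXiv:2109.01938; R. Juhász, arXiv:2206.11575.

[9] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968); R. B. Griffiths, C. A. Hurst and S. Sherman, *ibid.* **11**, 790 (1970); T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); M. Suzuki, Prog. Theor. Phys. **56**, 1454 (1976).

[10] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); I. Peschel, Phys. Rev. B **30**, 6783 (1984).

[11] B. Yakir and M. Pollak, Ann. Appl. Probab. **8**, 749 (1998); D. Siegmund, IMS Lecture Notes Monogr. Ser. **36**, 547 (2001).

[12] N. Enriquez, C. Sabot and O. Zindy, Probab. Theory Relat. Fields **144**, 581 (2009), arXiv:math/0703648.

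[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Secs. XI.1, XI.9 and XIII.5.

[14] O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B **63**, 134424 (2001).
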